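\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{v^\vee}
\newcommand{\ot}{\otimes}
\newcommand{\I}{\{0,\dots,n-1\}}
\newcommand{\wt}{\overline{\mathrm{wt}}\,}
\newcommand{\ch}{\mathrm{ch}}

\title[The Dousse--Konan energy formula]{A short proof of the Dousse--Konan energy and character formulas for $A_{n-1}^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse and Konan proved that the difference conditions in their generalisation of Primc's identity form the energy function of a level $1$ perfect crystal of type $A_{n-1}^{(1)}$. Their proof constructs a path to every vertex of the tensor square of this crystal.

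We replace this construction by a single lemma. When the indices are read as integers rather than residues, the difference condition becomes a sum of two integer parts, and the signature rule shows that no arrow changes either of them. The argument is the same for all $n\geq 2$ and for all arrows.

We also give short proofs of the resulting level $1$ character formulas. The generalised Primc identity, an ingredient of the original proofs, comes out as a consequence.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background}
A \emph{coloured partition} is a finite non-increasing sequence of positive integers, its \emph{parts}, each of which carries a colour. Identities of Rogers--Ramanujan type count such partitions under lower bounds on the gaps between consecutive parts. The work of Lepowsky and Wilson \cite{LW} tied these identities to the characters of affine Lie algebras.

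One source of such bounds is the theory of perfect crystals of Kang, Kashiwara, Misra, Miwa, Nakashima, and Nakayashiki \cite{KMN}, in which a character is a sum over paths graded by an \emph{energy function}. Primc \cite{Primc} read the energy as a minimal gap. He obtained partition identities from the tensor product of the vector representation with its dual in types $A_1^{(1)}$ and $A_2^{(1)}$.

Dousse and Konan \cite{DK1} extended these identities to the $n^2$ colours $a_kb_\ell$, where $k,\ell\in\I$. Writing $\chi(P)\in\{0,1\}$ for the truth value of $P$, their minimal gap is
\begin{equation}\label{eq:Delta}
\Delta(a_kb_\ell,a_{k'}b_{\ell'})=\chi(k\geq k')-\chi(k=\ell=k')+\chi(\ell\leq \ell')-\chi(\ell=k'=\ell').
\end{equation}
In a \emph{generalised Primc partition}, a part of colour $c$ exceeds the next part, of colour $c'$, by at least $\Delta(c,c')$. Let $G^P_n(q;b_0,\dots,b_{n-1})$ be the generating function of these partitions, where a part $m$ of colour $a_kb_\ell$ contributes the factor $q^mb_\ell b_k^{-1}$. In a second paper \cite{DK2}, Dousse and Konan identified $\Delta$ with an energy function and deduced character formulas. Our purpose is to prove these results more simply.

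\subsection{Statement of results}
Fix $n\geq2$. We write $\alpha_i$ and $\Lambda_i$ for the simple roots and fundamental weights of $A_{n-1}^{(1)}$, and $\delta=\alpha_0+\cdots+\alpha_{n-1}$. Let $\B=\{v_0,\dots,v_{n-1}\}$ be the crystal of the vector representation and $\B^\vee=\{\vv_0,\dots,\vv_{n-1}\}$ its dual. The main theorem is the following.

\begin{theorem}[Dousse--Konan \cite{DK2}]\label{th:energy}
The crystal $\Bb=\B\ot\B^\vee$ is perfect of level $1$. Exactly one energy function $H$ on $\Bb\ot\Bb$ vanishes at $(v_0\ot\vv_0)\ot(v_0\ot\vv_0)$, and for all $k,\ell,k',\ell'\in\I$ it is given by
\begin{equation}\label{eq:main}
H\big((v_{\ell'}\ot\vv_{k'})\ot(v_\ell\ot\vv_k)\big)=\Delta(a_kb_\ell,a_{k'}b_{\ell'}).
\end{equation}
\end{theorem}

The proof in \cite{DK2} assumes $n\geq3$ and follows $H$ along explicit paths. It has six cases, the last of which splits into four. Earlier, Benkart, Frenkel, Kang, and Lee \cite{BFKL} had described the same function through the components which remain when the $0$-arrows are deleted. We need neither paths nor components to find $H$. We check that each of the two numbers
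\begin{equation}\label{eq:two}
\left\lfloor\frac{x-z-\chi(y\equiv z)}{n}\right\rfloor
\qquad\text{and}\qquad
\left\lfloor\frac{t-y-\chi(y\equiv z)}{n}\right\rfloor
\end{equation}
is conserved when a Kashiwara operator acts on $v_x\ot\vv_y\ot v_z\ot\vv_t$, provided that the indices are not reduced modulo $n$. Formula \eqref{eq:main} follows by adding them. Here and below, congruences are modulo $n$.

Several known ideas lie behind this argument. That energy becomes a conserved quantity after affinisation goes back to \cite{KMN}, and indexing the affinisation of $\B$ by $\Z$ is usual for Fock spaces \cite{KMS}. The closest earlier result is that of Okado, Schilling, and Shimozono \cite[Section 2]{OSS}, who express the energy of a tensor product through the local energies and combinatorial $R$-matrices of its factors. One could reach \eqref{eq:main} from their theorem after determining four local energies and the $R$-matrix of $\B^\vee\ot\B$. That $R$-matrix suggested the correction $\chi(y\equiv z)$ in \eqref{eq:two}, but our proof uses none of these ingredients. Closed energy formulas also appear in recent work of Han \cite{Han}, who verifies the defining recursion directly, as we do, and of Dombos, Dousse, and Jang \cite{DDJ}. In type $A$ their formulas concern one-row crystals rather than $\Bb$.

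\medskip
We also reprove the character formulas of \cite{DK2}. Let $L(\Lambda_\ell)$ be the irreducible module of highest weight $\Lambda_\ell$, let $\wt$ denote the classical weight, and put $(a;q)_\infty=\prod_{j\geq0}(1-aq^j)$.

\begin{theorem}[Dousse--Konan \cite{DK2}]\label{th:char}
Put $q=e^{-\delta}$ and $b_j=e^{\wt v_j}$. For every $\ell\in\I$,
\[
G^P_n(q;b_0q,\dots,b_{\ell-1}q,b_\ell,\dots,b_{n-1})=\frac{e^{-\Lambda_\ell}\ch(L(\Lambda_\ell))}{(q;q)_\infty}.
\]
\end{theorem}

\begin{theorem}[Kac--Peterson \cite{KP}, Dousse--Konan \cite{DK2}]\label{th:explicit}
Put $q=e^{-\delta}$ and $\beta_i=\sum_{j=1}^ij\alpha_j$. For every $\ell\in\I$,
\begin{align}
e^{-\Lambda_\ell}\ch(L(\Lambda_\ell))
&=\frac1{(q;q)_\infty^{n-1}}\sum_{\substack{s_1,\dots,s_{n-1}\in\Z\\ s_0=s_n=0}}q^{s_\ell}\prod_{i=1}^{n-1}e^{s_i\alpha_i}q^{s_i(s_i-s_{i+1})}\label{eq:KP}\\
&=\frac1{(q;q)_\infty^{n-1}}\sum_{\substack{0\leq r_j<j\ (1\leq j<n)\\ r_0=r_n=0}}q^{r_\ell}\prod_{i=1}^{n-1}e^{r_i\alpha_i}q^{r_i(r_i-r_{i+1})}\big(q^{i(i+1)};q^{i(i+1)}\big)_\infty\label{eq:products}\\
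&\qquad\qquad\times\Big(-e^{\beta_i}q^{\frac{i(i+1)}2+\kappa_i};q^{i(i+1)}\Big)_\infty\Big(-e^{-\beta_i}q^{\frac{i(i+1)}2-\kappa_i};q^{i(i+1)}\Big)_\infty,\nonumber
\end{align}
where $\kappa_i=(i+1)r_i-ir_{i+1}+\ell\chi(i\geq\ell)$.
\end{theorem}

Formula \eqref{eq:KP} is that of Kac and Peterson, and \eqref{eq:products} is that of Dousse and Konan. In \cite{DK2}, both theorems rely on the generalised Primc identity of \cite{DK1},
\begin{equation}\label{eq:Primc}
G_n^P(q;b_0,\dots,b_{n-1})=[\zeta^0]\prod_{j=0}^{n-1}(-b_j^{-1}\zeta q;q)_\infty(-b_j\zeta^{-1};q)_\infty,
\end{equation}
and the case $\ell\neq0$ requires reworking its proof. We instead apply the path formula of \cite{KMN} twice, to $\Bb$ and to $\B$. This treats all $\ell$ together and proves \eqref{eq:Primc} as well.

\begin{remark}
In \cite{DK2}, Theorem \ref{th:char} is also phrased for generalised Capparelli partitions, by quoting from \cite[Theorem 1.24]{DK1} that their generating function equals $(q;q)_\infty G^P_n$. The same quotation applies here; we do not reprove it or use it elsewhere. The degenerate value $n=1$ is also allowed in \cite{DK2}. There $\Bb$ has one vertex, \eqref{eq:main} reads $0=0$, and $G_1^P=1/(q;q)_\infty$.
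\end{remark}

Sections \ref{sec:basics} and \ref{sec:grounded} contain the background on crystals and paths. In Section \ref{sec:crystal} we show that $\Bb$ is perfect. In Section \ref{sec:char} we derive Theorems \ref{th:char} and \ref{th:explicit} from Theorem \ref{th:energy}, whose proof is completed in Section \ref{sec:proof}. A reader interested only in the main theorem may skip Sections \ref{sec:grounded} and \ref{sec:char}.

\section{Basics on crystals}\label{sec:basics}
Our conventions are those of \cite{HK}. An arrow $b\xrightarrow{i}b'$ means that $\tilde f_ib=b'$, or equivalently $\tilde e_ib'=b$. The numbers $\varepsilon_i(b)$ and $\varphi_i(b)$ record how often $\tilde e_i$ and $\tilde f_i$ can be applied to $b$. We put $\varepsilon(b)=\sum_i\varepsilon_i(b)\Lambda_i$ and $\varphi(b)=\sum_i\varphi_i(b)\Lambda_i$, so that $\wt b=\varphi(b)-\varepsilon(b)$.

In type $A_{n-1}^{(1)}$, a finite crystal $\C$ is \emph{perfect of level $1$} when the following conditions hold \cite[Definition 10.5.1]{HK}:
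\begin{enumerate}
\item[(P1)] $\C$ is the crystal of a finite-dimensional $U_q'(\widehat{\mathfrak{sl}}_n)$-module;
\item[(P2)] $\C\ot\C$ is connected;
\item[(P3)] for some weight $\lambda_0$ attained exactly once in $\C$, all weights of $\C$ lie in $\lambda_0-\sum_{i\neq0}\Z_{\geq0}\alpha_i$;
\item[(P4)] $\varepsilon(b)\neq0$ for all $b\in\C$;
\item[(P5)] each of the maps $\varepsilon$ and $\varphi$ takes each value $\Lambda_i$ exactly once.
\end{enumerate}
An \emph{energy function} is a map $H:\C\ot\C\to\Z$ such that, whenever $\tilde f_iw\neq0$,
\begin{equation}\label{eq:energy}
H(\tilde f_iw)-H(w)=
\begin{cases}
-\chi(i=0)&\text{if $\tilde f_i$ acts on the left factor of $w$,}\\
+\chi(i=0)&\text{if $\tilde f_i$ acts on the right factor of $w$.}
\end{cases}
\end{equation}
Under (P2), two energy functions differ by a constant.

\section{Paths and grounded partitions}\label{sec:grounded}
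Let $\C$ be perfect of level $1$, with energy function $H$, and fix $\ell\in\I$. The \emph{ground state path} $(g_k)_{k\geq0}$ is determined by $\varphi(g_0)=\Lambda_\ell$ and $\varphi(g_{k+1})=\varepsilon(g_k)$. A \emph{$\Lambda_\ell$-path} is a sequence $(p_k)_{k\geq0}$ in $\C$ with $p_k=g_k$ for all large $k$.

\begin{theorem}[{\cite{KMN}, see \cite[Theorem 10.6.7]{HK}}]\label{th:KMN}
With $q=e^{-\delta}$, and summing over all $\Lambda_\ell$-paths,
\[
e^{-\Lambda_\ell}\ch(L(\Lambda_\ell))=\sum_{(p_k)}\ \prod_{k\geq0}e^{\wt p_k-\wt g_k}\,q^{(k+1)(H(p_{k+1}\ot p_k)-H(g_{k+1}\ot g_k))}.
\]
\end{theorem}

We use a version of the grounded partitions of \cite{DK2,DK3} in which the infinite tail is kept. Choose integers $\bar m_k$ with $\bar m_k-\bar m_{k+1}=H(g_{k+1}\ot g_k)$. A \emph{grounded sequence} is a sequence $(m_k,p_k)_{k\geq0}$ in $\Z\times\C$ which equals $(\bar m_k,g_k)$ for all large $k$ and satisfies $m_k-m_{k+1}\geq H(p_{k+1}\ot p_k)$ for all $k$.

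\begin{prop}\label{prop:grounded}
Summing over all grounded sequences,
\[
\sum_{(m_k,p_k)}\ \prod_{k\geq0}e^{\wt p_k-\wt g_k}\,q^{m_k-\bar m_k}=\frac{e^{-\Lambda_\ell}\ch(L(\Lambda_\ell))}{(q;q)_\infty}.
\]
\end{prop}
\begin{proof}
Put $u_k=m_k-m_{k+1}-H(p_{k+1}\ot p_k)$. A grounded sequence amounts to a $\Lambda_\ell$-path together with an arbitrary finitely supported sequence of integers $u_k\geq0$. Summation by parts gives
\[
\sum_{k\geq0}(m_k-\bar m_k)=\sum_{k\geq0}(k+1)\big(u_k+H(p_{k+1}\ot p_k)-H(g_{k+1}\ot g_k)\big).
\]
The sum over $(u_k)$ contributes $1/(q;q)_\infty$, and Theorem \ref{th:KMN} evaluates the sum over paths.
\end{proof}

\section{The perfect crystal $\B\ot\B^\vee$}\label{sec:crystal}
\subsection{The signature rule}
With indices read modulo $n$, the arrows of $\B$ and $\B^\vee$ are
\[
v_{i-1}\xrightarrow{\ i\ }v_i\qquad\text{and}\qquad \vv_i\xrightarrow{\ i\ }\vv_{i-1}.
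\]
We have $\wt\vv_j=-\wt v_j$, and $\wt v_{i-1}-\wt v_i=\alpha_i$ for $1\leq i<n$. We call the vertices of these two crystals \emph{letters}, and their tensor products \emph{words}.

The operators act on words by the signature rule \cite[Section 4.4]{HK}. Fix $i$, and give
\[
\text{the sign $+$ to } v_{i-1}\text{ and }\vv_i,\qquad\text{the sign $-$ to } v_i\text{ and }\vv_{i-1}.
\]
Other letters have no sign. In the sequence of signs, delete adjacent pairs $+-$ for as long as possible. There remain $\varepsilon_i$ signs $-$ followed by $\varphi_i$ signs $+$. Then $\tilde f_i$ acts on the leftmost surviving $+$, and $\tilde e_i$ on the rightmost surviving $-$. In particular:
\begin{equation}\label{eq:rule}
\begin{gathered}
\textit{if $\tilde f_i$ acts on a letter, then the nearest sign to its right is not $-$,}\\
\textit{and the nearest sign to its left is not $+$.}
\end{gathered}
\end{equation}
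Indeed, such a $-$ would cancel the sign of the letter, and such a $+$ would survive as well.

The crystal $\B$ is the standard example of a perfect crystal of level $1$ \cite[Chapters 10 and 11]{HK}. It has the energy function
\begin{equation}\label{eq:HB}
H(v_x\ot v_z)=\chi(x\geq z)\qquad(x,z\in\I).
\end{equation}
To check this, note that $\tilde f_i$ acts neither on $v_{i-1}\ot v_i$ nor on the second letter of $v_{i-1}\ot v_{i-1}$. Every other replacement of a letter $v_{i-1}$ by $v_i$ changes $\chi(x\geq z)$ as \eqref{eq:energy} prescribes.

\subsection{Perfectness}
In \cite{DK2}, the next statement is deduced from the general result \cite[Lemma 4.6.2]{KMN} on tensor products. We include a direct proof for completeness. The argument for (P2) is an elementary form of the use of extremal vectors in \cite{AK}.

\begin{prop}\label{prop:perfect}
The crystal $\Bb$ is perfect of level $1$.
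\end{prop}
\begin{proof}
The tensor product of the vector representation with its dual gives (P1). For $x,y\in\I$ we have
\begin{gather*}
\wt(v_x\ot\vv_y)=\wt(v_0\ot\vv_{n-1})-(\alpha_1+\cdots+\alpha_x)-(\alpha_{y+1}+\cdots+\alpha_{n-1}),\\
\varepsilon(v_x\ot\vv_y)=\Lambda_x+\chi(x\neq y)\Lambda_{y+1},\qquad
\varphi(v_x\ot\vv_y)=\Lambda_y+\chi(x\neq y)\Lambda_{x+1},
\end{gather*}
which gives (P3), (P4), and (P5).

For distinct residues $r$ and $s$, say that a word has \emph{type} $(r,s)$ if each of its letters is $v_r$ or $\vv_s$. The empty word has every type. For each $i$, all signs in a word of type $(r,s)$ agree. Reversing them all, by a power of $\tilde e_i$ or $\tilde f_i$, gives a word of type $(\tau_ir,\tau_is)$, where $\tau_i$ exchanges $i-1$ and $i$. The $\tau_i$ generate the symmetric group, so the words $v_r\ot\vv_s\ot v_r\ot\vv_s$ with $r\neq s$ all lie in one component.

It now suffices to show that a proper prefix of type $(r,s)$ in a word can be lengthened, at the cost of changing the type and moving within the component. Suppose that the next letter is $v_j$ with $j\neq r$, or $\vv_j$ with $j\neq s$. Take $i=r$ in the first case and $i=s+1$ in the second. The prefix contains no $+$, and the next letter is not a $-$. Applying $\tilde e_i$ as often as possible therefore reverses every sign of the prefix and fixes the next letter. In the new type, $r$ has become $r-1$ in the first case, and $s$ has become $s+1$ in the second. We repeat until $r=j$ or $s=j$ respectively, and then include the next letter in the prefix. This proves (P2).
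\end{proof}

\section{Proof of the character formulas}\label{sec:char}
Throughout this section we assume Theorem \ref{th:energy}.

\subsection{Proof of Theorem \ref{th:char}}
We first apply Proposition \ref{prop:grounded} to $\Bb$ and $\Lambda_0$, with $g_k=v_0\ot\vv_0$ and $\bar m_k=0$. Give $v_x\ot\vv_y$ the colour $a_yb_x$. By \eqref{eq:Delta}, we have $\Delta\geq0$ and $\Delta(c,a_0b_0)=\chi(c\neq a_0b_0)$. By \eqref{eq:main}, the grounded sequences are thus exactly the generalised Primc partitions followed by infinitely many zeros of colour $a_0b_0$. Hence
\begin{equation}\label{eq:first}
G_n^P(q;b_0,\dots,b_{n-1})=\frac{e^{-\Lambda_0}\ch(L(\Lambda_0))}{(q;q)_\infty}.
\end{equation}

We next apply Proposition \ref{prop:grounded} to $\B$ and $\Lambda_\ell$, for which $g_k=v_{\ell-1-k}$. This is the classical passage from paths to Maya diagrams \cite{DJKMO}. For $j\in\I$, encode $(m,v_j)$ by the integer $nm+j$, and put $\omega(nm+j)=q^mb_j$. By \eqref{eq:HB}, we may take $\bar m_k=\lfloor(\ell-1-k)/n\rfloor$, and the grounded sequences become the sequences of integers
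\[
x_0>x_1>x_2>\cdots\qquad\text{with $x_k=\ell-1-k$ for all large $k$.}
\]
Such a sequence arises from $\{x\in\Z:x<\ell\}$ by removing finitely many elements and inserting equally many integers $x\geq\ell$. Put $\tilde b_j=b_jq^{\chi(j<\ell)}$. Since $nm+j\geq\ell$ if and only if $m\geq\chi(j<\ell)$, we obtain
\begin{equation}\label{eq:second}
\begin{aligned}
\frac{e^{-\Lambda_\ell}\ch(L(\Lambda_\ell))}{(q;q)_\infty}
&=[\zeta^0]\prod_{x<\ell}\big(1+\omega(x)^{-1}\zeta\big)\prod_{x\geq\ell}\big(1+\omega(x)\zeta^{-1}\big)\\
&=[\zeta^0]\prod_{j=0}^{n-1}(-\tilde b_j^{-1}\zeta q;q)_\infty(-\tilde b_j\zeta^{-1};q)_\infty.
\end{aligned}
\end{equation}

Comparing \eqref{eq:first} with the case $\ell=0$ of \eqref{eq:second} proves \eqref{eq:Primc}. Both sides of \eqref{eq:Primc} are series in $q$ and the ratios $b_{i-1}/b_i=e^{\alpha_i}$ $(1\leq i<n)$, which are algebraically independent. So the identity holds for indeterminates $b_j$, and we may replace each $b_j$ by $\tilde b_j$, a substitution which only permutes monomials. The theorem now follows from \eqref{eq:second}. \qed

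\subsection{Proof of Theorem \ref{th:explicit}}
As in \cite{DK1}, we expand the constant term with Jacobi's triple product identity
\begin{equation}\label{eq:JTP}
(Q;Q)_\infty(-uQ^{1/2};Q)_\infty(-u^{-1}Q^{1/2};Q)_\infty=\sum_{m\in\Z}u^mQ^{m^2/2}.
\end{equation}
Applied to each factor of \eqref{eq:second}, it gives
\begin{equation}\label{eq:theta}
(q;q)_\infty^{n-1}\,e^{-\Lambda_\ell}\ch(L(\Lambda_\ell))=\sum_{m_0+\cdots+m_{n-1}=0}\ \prod_{j=0}^{n-1}\tilde b_j^{m_j}q^{m_j^2/2}.
\end{equation}
Let $\epsilon_0,\dots,\epsilon_{n-1}$ be the standard orthonormal basis of $\Z^n$, and identify $\alpha_i$ with $\epsilon_{i-1}-\epsilon_i$ for $1\leq i<n$. Then $\mu=(m_0,\dots,m_{n-1})$ equals $\sum_{i=1}^{n-1}s_i\alpha_i$, where $s_i=m_0+\cdots+m_{i-1}$. The summand in \eqref{eq:theta} is $e^\mu q^{s_\ell+|\mu|^2/2}$, and $|\mu|^2/2=\sum_is_i(s_i-s_{i+1})$. This is \eqref{eq:KP}.

The vectors $\beta_i=\epsilon_0+\cdots+\epsilon_{i-1}-i\epsilon_i$ are pairwise orthogonal, with $|\beta_i|^2=i(i+1)$. Their matrix in the basis $(\alpha_j)$ is triangular with diagonal $1,2,\dots,n-1$. So each $\mu$ is uniquely of the form $\rho+\sum_it_i\beta_i$, where $t_i\in\Z$ and $\rho=\sum_jr_j\alpha_j$ with $0\leq r_j<j$. Since $\rho\cdot\beta_i=(i+1)r_i-ir_{i+1}$, we have
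\[
s_\ell+\frac{|\mu|^2}2=r_\ell+\frac{|\rho|^2}2+\sum_{i=1}^{n-1}\Big(\frac{i(i+1)}2t_i^2+\kappa_it_i\Big).
\]
Summing over each $t_i$ by \eqref{eq:JTP}, with $Q=q^{i(i+1)}$ and $u=e^{\beta_i}q^{\kappa_i}$, gives \eqref{eq:products}. \qed

\section{Proof of Theorem \ref{th:energy}}\label{sec:proof}
\subsection{Two conserved quantities}
Let $(x,y,z,t)\in\Z^4$ represent the word $v_x\ot\vv_y\ot v_z\ot\vv_t$. When $\tilde f_i$ acts on the first, second, third, or fourth letter of this word, we respectively replace
\[
x\text{ by }x+1,\qquad y\text{ by }y-1,\qquad z\text{ by }z+1,\qquad\text{or}\qquad t\text{ by }t-1,
\]
without reducing modulo $n$. We call this an \emph{$i$-move}. Put
\[
F(x,y,z)=\left\lfloor\frac{x-z-\chi(y\equiv z)}n\right\rfloor.
\]

\begin{lem}\label{lem:key}
Every move preserves $F(x,y,z)$ and $F(t,z,y)$.
\end{lem}
\begin{proof}
Suppose that an $i$-move starting from $(x,y,z,t)$ changes $F(x,y,z)$. It acts on one of the first three letters, and each possibility contradicts \eqref{eq:rule}.
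\begin{itemize}
\item \emph{First letter, so $x\equiv i-1$.} The numerator rises by $1$ and must reach a multiple of $n$, so $z+\chi(y\equiv z)\equiv i$. Hence $y\equiv z\equiv i-1$, or else $z\equiv i\not\equiv y$. Either way, the nearest sign to the right is $-$.
\item \emph{Second letter, so $y\equiv i$.} By \eqref{eq:rule}, $z\not\equiv i$. The numerator thus goes from $x-z$ to $x-z-\chi(z\equiv i-1)$, which forces $x\equiv z\equiv i-1$. The nearest sign to the left is then $+$.
\item \emph{Third letter, so $z\equiv i-1$.} By \eqref{eq:rule}, $y\not\equiv i$. The numerator thus goes from $x-z-\chi(y\equiv i-1)$ to $x-z-1$, which forces $y\not\equiv i-1$ and $x\equiv z$. The second letter has no sign, and the nearest sign to the left is again $+$.
\end{itemize}

For the other quantity we use duality, as in \cite{DK2}. Passing from $w=(x,y,z,t)$ to $w^*=(t,z,y,x)$ reverses the order of the signs and exchanges $+$ with $-$, so it exchanges $\tilde f_i$ with $\tilde e_i$. If $w\to w'$ is a move, then so is $(w')^*\to w^*$. Applying the first part to this move shows that $F(t,z,y)$ is preserved.
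\end{proof}

\subsection{The energy function}
Define $D:\Z^4\to\Z$ by
\[
D(x,y,z,t)=2+F(x,y,z)+F(t,z,y).
\]
Identify $\Bb\ot\Bb$ with the cube $\I^4$, and let $H$ be the restriction of $D$ to this cube. There both numerators lie between $-n$ and $n-1$, so
\[
H(x,y,z,t)=\chi(x\geq z)-\chi(x=y=z)+\chi(t\geq y)-\chi(t=z=y).
\]
For $(x,y,z,t)=(\ell',k',\ell,k)$ this is $\Delta(a_kb_\ell,a_{k'}b_{\ell'})$. In particular $H(0,0,0,0)=0$.

It remains to check \eqref{eq:energy}. By Lemma \ref{lem:key}, every move preserves $D$. An $i$-move with $i\neq0$ stays in the cube, and so preserves $H$. A $0$-move leaves the cube, and we return to it by shifting one coordinate by $n$.
\begin{itemize}
\item If $\tilde f_0$ acts on the left factor $v_x\ot\vv_y$, we subtract $n$ from $x$ or add $n$ to $y$. This lowers $D$ by $1$.
\item If $\tilde f_0$ acts on the right factor $v_z\ot\vv_t$, we subtract $n$ from $z$ or add $n$ to $t$. This raises $D$ by $1$.
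\end{itemize}
Thus $H$ is an energy function. By Proposition \ref{prop:perfect}, $\Bb$ is perfect of level $1$, and by (P2) no other energy function vanishes at $(0,0,0,0)$. This proves Theorem \ref{th:energy}. \qed

\end{document}
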